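\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tp}{\textup{tp}}
\newcommand{\acl}{\textup{acl}}
\newcommand{\dcl}{\textup{dcl}}
\newcommand{\RV}{\textup{RV}}
\newcommand{\val}{\textup{val}}
\newcommand{\res}{\textup{res}}
\newcommand{\rv}{\textup{rv}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\Autf}{\textup{Autf}}
\newcommand{\M}{\mathcal{M}}
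\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{A transfer theorem for extension bases in Henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when extension bases for forking lift from the residue field to a Henselian valued field of residue characteristic zero. We first show that every set of imaginaries in an ordered Abelian group is an extension base. We then show that, if the residue field is NTP$_2$, a set of imaginaries of the valued field is an extension base exactly when its trace on the residue field is one. Nothing is assumed about the value group or about power classes. For arbitrary residue fields we give a necessary and sufficient condition for this transfer, and we show that it can fail: there is a field $k$ such that all subsets of $k^{eq}$ are extension bases, while the empty set is not an extension base in $k((t))$.
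\end{abstract}

\maketitle

\section{Introduction}

Since the work of Ax, Kochen and Ershov, one expects a model-theoretic question about a Henselian valued field $K$ of residue characteristic zero to be decided by its residue field $k$ and its value group $\Gamma$. This paper tests that expectation on the existence property for forking.

A parameter set $A$ is an \emph{extension base} if no type over $A$ forks over $A$. Models are always extension bases, and so are all sets in a simple theory, but the empty set is not one in a dense circular order. In an NTP$_2$ theory, the extension bases are exactly the sets over which forking and dividing agree \cite{CK}.

The closest earlier work is due to Hossain (\cite{Hos}, see also chapter 6 of \cite{HosThesis}). He assumes that every subset of $\Gamma$ is an extension base, that every group $k^*/(k^*)^n$ is finite, and that non-forking in $k$ is algebraic independence. He concludes that every subset of $K$ is an extension base, and that the same holds for $K^{eq}$ when $\Gamma\equiv\mathbb{Z}$. His last assumption makes forking symmetric in $k$, so it forces $k$ to be simple \cite{Kim}. Invariant extensions of types were known before in algebraically closed valued fields \cite{HHM} and $p$-adic fields \cite{HMR}, and related density results for definable types are proved in \cite{Vic} and \cite{RKV} under restrictions on $\Gamma$. Forking has also been described in regular ordered Abelian groups \cite{HosROAG} and, partially, in pure short exact sequences \cite{HosSES}.

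Our first result says that no hypothesis on the value group is needed.

\begin{theorem}\label{introOAG}
In every ordered Abelian group, every set of real or imaginary parameters is an extension base. Hence forking equals dividing over every such set.
\end{theorem}

\paragraph{\textit{The hypothesis on the residue field}} For $A\subset K^{eq}$, let $A_k=\dcl(A)\cap k^{eq}$. If $A$ is an extension base, then $A_k$ is an extension base in the pure field $k$. The converse turns out to depend on the definable subgroups of $(k,+)$ and $k^*$. A global type in a type-definable group is \emph{strongly f-generic} over a set $C$ if none of its translates by that group forks over $C$. Let $k^*_\Gamma$ be the intersection of the groups $(k^*)^n$ for which $n\Gamma=\Gamma$. Our condition is the following.
\begin{itemize}
\item[$(\star_\Gamma)$] For every field $k_0\equiv k$, every $k_0$-definable subgroup of $(k,+)$ has a strongly f-generic type over $k_0$, and so does $H\cap k^*_\Gamma$ for every $k_0$-definable subgroup $H$ of $k^*$.
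\end{itemize}
It holds for every $\Gamma$ as soon as $k$ is NTP$_2$ (Proposition \ref{ntp2}), and also for $k=\mathbb{Q}$ (Remark \ref{rationals}). Here is the main theorem. Parameter sets range over all models of the theory of $K$.

\begin{theorem}\label{introMain}
Let $K$ be a non-trivially valued Henselian field of residue characteristic zero. The following are equivalent:
\begin{enumerate}
\item For every $A\subset K^{eq}$, the set $A$ is an extension base if and only if $A_k$ is an extension base in the pure field $k$.
\item The residue field satisfies $(\star_\Gamma)$.
\end{enumerate}
In particular, all subsets of $K^{eq}$ are extension bases if and only if all subsets of $k^{eq}$ are extension bases and $(\star_\Gamma)$ holds.

The implication from \textup{(2)} to \textup{(1)} also holds for finitely ramified Henselian fields of mixed characteristic, and for algebraically maximal Kaplansky fields of positive characteristic.
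\end{theorem}

\begin{corollary}\label{introCor}
Let $K$ be a non-trivially valued Henselian field of residue characteristic zero, with $k$ NTP$_2$ and $\Gamma$ arbitrary. Then forking equals dividing over $A\subset K^{eq}$ if and only if it does so over $A_k$ in $k$. If $k$ is simple, real closed or $p$-adically closed, then over every subset of $K^{eq}$ forking equals dividing and Lascar strong types are Kim-Pillay strong types.
\end{corollary}

\begin{proof}
Ordered Abelian groups are NIP \cite{GS}, so $K$ is NTP$_2$ (\cite{Che}, Theorem 7.6). By (\cite{CK}, Theorem 1.2), the first assertion is then item (1) of Theorem \ref{introMain}. In the three listed cases, all subsets of $k^{eq}$ are extension bases. This is classical for simple and real closed fields. For $p$-adically closed fields it follows from \cite{HMR}, or from Theorem \ref{introMain} with a finite residue field. The statement on strong types is (\cite{BYC}, Corollary 3.6).
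\end{proof}

The case where $k$ is simple already contains the main theorem of \cite{Hos}. (The more technical results in section 5 of \cite{Hos}, on sets of field elements containing certain constants, are of a different nature and are not superseded.)

One would like to drop $(\star_\Gamma)$ and obtain an unconditional Ax-Kochen-Ershov principle. This is impossible, even for sets of field elements.

\begin{theorem}\label{introEx}
There is a countable field $k$ of characteristic zero such that every subset of $k^{eq}$ is an extension base, but the empty set is not an extension base in $k((t))$. This field fails $(\star_\Gamma)$ for every non-trivial $\Gamma$.
\end{theorem}

We take from \cite{Hos} the reduction to one variable by left transitivity, and the use of Fact \ref{basic}(3) to choose the centre of a ball. The relation between torsors and strongly f-generic types comes from \cite{HP} and \cite{MOS}. Two further ideas make the proof work. In the value group, we use maximal Lascar-invariant filters. In the valued field, we add the residue field of a whole model to the base before adding any field element, so that the residue field only ever sees models.

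The paper is organized as follows. Section \ref{prelims} collects what we need about valued fields, and section \ref{sectForking} does the same for forking, filters and generic types. Theorem \ref{introOAG} is proved in section \ref{sectOAG}. In section \ref{sectExample} we build the field of Theorem \ref{introEx}. Section \ref{sectMain} contains the proofs of Theorems \ref{introMain} and \ref{introEx}.

\section{Preliminaries on Henselian valued fields}\label{prelims}

\subsection{Notations}
We work in a monster model $\M$, which we identify with $\M^{eq}$. Parameter sets and models $M,N$ are small, and may contain imaginaries. In particular $\dcl$ and $\acl$ are computed in $\M^{eq}$. Definable means definable with parameters.

When $\M$ is a valued field, its sorts are $K$, $k$, $\Gamma$, its maximal ideal is $\mathfrak{M}$, and its valuation and residue maps are $\val$ and $\res$. We always assume that $\Gamma\neq0$ and that $\M$ is of one of the following kinds:
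\begin{itemize}
\item[(a)] Henselian of residue characteristic zero;
\item[(b)] Henselian, of mixed characteristic and finitely ramified;
\item[(c)] algebraically maximal Kaplansky, of positive characteristic.
\end{itemize}
Let $\epsilon$ be the least positive element of $\Gamma$ in case (b), and let $\epsilon=0$ otherwise. Let $\rv_n$ be the projection onto $\RV_n=K^*/(1+n\mathfrak{M})$, with $\rv_n(0)=\infty$. In cases (a) and (c) only $n=1$ is used. We write $\rv=\rv_1$ and $\RV=\RV_1$. The fibre of $\RV$ above $\gamma\in\Gamma$ is a $k^*$-torsor, which we call $T_\gamma$. The notation $k^{eq}$ refers to the imaginaries of the pure field $k$.

\subsection{Model-theoretic facts}

\begin{fact}\label{facts}\leavevmode
\begin{enumerate}
\item Field quantifiers are eliminated relative to the $\RV_n$. In particular, if $M$ is a model and $\rv_n(f(y))=\rv_n(f(y'))$ for all $n$ and all $f\in K(M)[Y]$, then $y\equiv_M y'$.
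\item Every definable subset of $k^m\times\Gamma^n$ is a finite union of products $X\times Y$, where $X$ is definable in the pure field $k$ and $Y$ is definable in the pure ordered group $\Gamma$.
\item In case \textup{(a)}, the Ax-Kochen-Ershov principle holds for $\equiv$ and for $\preccurlyeq$, and the $\emptyset$-definable subsets of $k^m$ are $\emptyset$-definable in the pure field.
\end{enumerate}
\end{fact}

For (1) in characteristic zero, see (\cite{Fle}, Proposition 4.3). For (2) and (3) in case (a), see \cite{vdD}. For (2) in case (b), see (\cite{ADJ}, section 6). Case (c) is among the facts on benign valued fields collected in \cite{CHY}.

\begin{lemma}\label{trace}\leavevmode
\begin{enumerate}
\item Two tuples of $k^{eq}$ have the same type over $A$ in $\M$ if and only if they have the same type over $A_k$ in the pure field.
\item If $N$ is a model and $k(N)\subset A\subset N$, then $A_k=k(N)^{eq}$.
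\item If $M$ is a model and $\gamma\in\Gamma$, then $\dcl(M\gamma)\cap k^{eq}\subset M$.
\end{enumerate}
\end{lemma}

\begin{proof}
An $A$-definable subset of a sort of $k^{eq}$ is definable in the pure field, and its code lies in $A_k$. This gives (1). For (2), every element of $N\cap k^{eq}$ is the class of a tuple from $k(N)$. For (3), Fact \ref{facts}(2) shows that an $M$-definable function from $\Gamma$ to a sort of $k^{eq}$ has finite image, and this image is contained in $M$.
\end{proof}

\subsection{Balls}
We write $B_{\geqslant\gamma}(c)$ and $B_{>\gamma}(c)$ for the closed and the open ball of centre $c$ and radius $\gamma$. Let $D$ be a closed ball of radius $\gamma$, and $y\in K$ of value $\gamma$. The open balls of radius $\gamma$ inside $D$ form a torsor under $(k,+)$, in which $\res(u)$ sends $B_{>\gamma}(x)$ to $B_{>\gamma}(x+uy)$. This torsor is definable over $D$ and $\rv(y)$.

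\begin{lemma}\label{unary}
Let $M$ be a model, $c\in K\setminus M$ and $b\in K(M)$. Suppose that $\gamma=\val(c-b)$ is the maximum of the $\val(c-m)$ for $m\in K(M)$. Then every $M$-definable set containing $c$ contains $B_{>\gamma+n\epsilon}(c)$ for some $n<\omega$.
\end{lemma}

\begin{proof}
Let $y=c-b$. If $\gamma\notin\Gamma(M)$, then no non-zero multiple of $\gamma$ is in $\Gamma(M)$. If $\gamma=\val(m)$ with $m\in K(M)$, then $\res(y/m)\notin k(M)$ by maximality, so $\res(y/m)$ is transcendental over $k(M)$. In both cases, for every non-zero $f=\sum m_iY^i$ over $K(M)$, we have $\val(f(y))=\min_i\val(m_iy^i)$.

Let $c'$ lie in all the balls $B_{>\gamma+n\epsilon}(c)$. Then $y'=c'-b$ equals $y(1+\eta)$ with $\val(\eta)>n\epsilon$ for all $n$. Hence $\val(f(y')-f(y))\geqslant\val(f(y))+\val(\eta)$, and $\rv_n(f(y'))=\rv_n(f(y))$ for all $n$. By Fact \ref{facts}(1), $c'\equiv_Mc$. We conclude by compactness.
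\end{proof}

\section{Forking and dividing}\label{sectForking}

\subsection{Basic facts}
A definable set \emph{divides} over $A$ if, for some $m$, it has an infinite sequence of $A$-conjugates any $m$ of which have empty intersection. It \emph{forks} over $A$ if it is covered by finitely many sets which divide over $A$. We write $C\ind_AB$ when $\tp(C/AB)$ does not fork over $A$. The following facts hold in every theory (see \cite{TZ}, chapter 7, and \cite{Hos}, section 4).

\begin{fact}\label{basic}\leavevmode
\begin{enumerate}
\item Non-forking satisfies extension, finite character and left transitivity: if $C\ind_AB$ and $D\ind_{AC}B$, then $CD\ind_AB$. If $C\ind_AB$, then $\dcl(AC)\ind_AB$ and $\dcl(AC)\cap B\subset\acl(A)$. If $C\ind_{\acl(A)}\acl(A)$, then $C\ind_AA$.
\item A complete type over an $(|A|+\aleph_0)^+$-saturated model containing $A$ forks over $A$ if and only if it divides over $A$.
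\item If $X$ divides over $A$ and $b$ is a tuple, then $X$ divides over $Ab'$ for some $b'\equiv_Ab$.
\item If $X$ divides over $Ab$ and $f$ is an $Ab$-definable map, then $f^{-1}(X)$ divides over $A$.
\end{enumerate}
\end{fact}

By (1), $A$ is an extension base as soon as $c\ind_AA$ for all finite real tuples $c$.

\begin{definition}
A parameter set $A$ in a valued field is a \emph{residual extension base} if $A_k$ is an extension base in the pure field $k$.
\end{definition}

\begin{remark}\label{residual}
By Lemma \ref{trace}(1) applied to codes, a definable subset of $k^n$ divides (or forks) over $A$ in $\M$ if and only if it does so over $A_k$ in the pure field. So $A$ is a residual extension base if and only if $C\ind_AA$ for all $C\subset k$. In particular, every extension base is a residual extension base.
\end{remark}

\subsection{Invariant filters}
Here $\M$ is an arbitrary structure. Let $\Autf(\M/A)$ be the group generated by the automorphisms which fix pointwise some model containing $A$. The terms of an infinite $A$-indiscernible sequence are conjugate under this group. An \emph{$A$-filter} on a sort is a proper filter of definable subsets of that sort which is invariant under $\Autf(\M/A)$. By Zorn's lemma, every $A$-filter is contained in a maximal one. A filter \emph{decides} a set if it contains that set or its complement. A family of sets is \emph{laminar} if any two of its members are nested or disjoint.

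\begin{lemma}\label{laminar}
A maximal $A$-filter $\pi$ decides every member of every $\Aut(\M/A)$-invariant laminar family $\mathcal{B}$ of definable sets.
\end{lemma}

\begin{proof}
Let $\mathcal{B}'=\mathcal{B}\setminus\pi$. Suppose that no finite union of members of $\mathcal{B}'$ is in $\pi$. Then $\pi$ and the complements of these members generate an $A$-filter, and we are done by maximality.

Otherwise, choose $B_1,\dots,B_n\in\mathcal{B}'$ whose union is in $\pi$, with $n$ minimal. The $B_i$ are pairwise disjoint, and each of them meets every member of $\pi$. Write $X\sim Y$ when $X$ and $Y$ agree on some member of $\pi$. Let $B'_1,\dots,B'_n$ be another such family. Each $B_i$ meets some $B'_j$. If it met two of them, it would contain both, and substituting $B_i$ for these two would contradict the minimality of $n$. So each $B_i$ meets exactly one $B'_j$, and conversely, which gives $B_i\sim B'_j$. Therefore the orbit of $B_1$ under $\Autf(\M/A)$ meets only finitely many $\sim$-classes.

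Let $\sigma$ fix a model $N\supset A$ pointwise. Using a coheir, choose conjugates $C_1,C_2,\dots$ of $B_1$ such that the sequences $B_1,C_1,C_2,\dots$ and $\sigma B_1,C_1,C_2,\dots$ are both $N$-indiscernible (we identify sets with their codes). Two of the $C_i$ are equivalent, and $\sim$ is $\Aut(\M/N)$-invariant, so $B_1\sim C_1\sim\sigma B_1$. Hence the class of $B_1$ is fixed by $\Autf(\M/A)$, and $\pi\cup\{B_1\}$ generates an $A$-filter. By maximality $B_1\in\pi$, a contradiction.
\end{proof}

\begin{lemma}\label{bounded}
If an $A$-filter $\pi$ is contained in at most $2^{\aleph_0}$ global types, then none of them forks over $A$.
\end{lemma}

\begin{proof}
Otherwise one of them, say $q$, contains a set $X$ which divides over $A$. Take an $m$-inconsistent $A$-indiscernible sequence $(\sigma_iX)_i$ of length $(2^{\aleph_0})^+$, with $\sigma_i\in\Autf(\M/A)$. The type $\sigma_iq$ contains $\pi$ and $\sigma_iX$. So each type occurs fewer than $m$ times among the $\sigma_iq$, and $\pi$ has too many completions.
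\end{proof}

\subsection{Generic types}
Here we work in a monster model of the theory of a pure field $k$. Group laws are written multiplicatively, even for $(k,+)$.

\begin{definition}
Let $H$ be a $C$-definable subgroup of $(k,+)$ or of $k^*$. A \emph{dividing cover} of $H$ over $C$ is a decomposition $H=h_1Y_1\cup\dots\cup h_rY_r$, where $h_i\in H$ and each $Y_i\subset H$ is definable and divides over $C$. It is \emph{$\Gamma$-admissible} if $H$ is additive, or if all the $h_i$ lie in $k^*_\Gamma$.
\end{definition}

\begin{lemma}\label{cover}
Condition $(\star_\Gamma)$ fails if and only if, for some $k_0\equiv k$, some $k_0$-definable subgroup of $(k,+)$ or $k^*$ has a $\Gamma$-admissible dividing cover over $k_0$.
\end{lemma}

\begin{proof}
By compactness, a type-definable group $H'$ has no strongly f-generic type over $k_0$ exactly when it is contained in a finite union of sets $h_iY_i$, with $h_i\in H'$ and $Y_i$ dividing over $k_0$. This settles the additive case, and the ``if'' direction of the multiplicative case. If $H'=H\cap k^*_\Gamma$ is contained in such a union, then so is $H\cap(k^*)^n$ for some $n$ with $n\Gamma=\Gamma$. It remains to intersect the $Y_i$ with this group.
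\end{proof}

The next proposition is a variant of the proof, in (\cite{MOS}, section 3), that definably amenable NTP$_2$ groups have strongly f-generic types.

\begin{proposition}\label{ntp2}
Suppose that forking equals dividing over models in the theory of $k$, which is the case if $k$ is NTP$_2$ \cite{CK}. Then $(\star_\Gamma)$ holds for every $\Gamma$.
\end{proposition}

\begin{proof}
Let $H=\bigcup_{i\leqslant r}h_iY_i$ be a dividing cover over $k_0$. Then $Y=\bigcup_iY_i$ forks, hence divides, over $k_0$. As $H$ is Abelian, it carries a translation-invariant finitely additive probability measure defined on all its subsets. Each $k_0$-conjugate of $Y$ has $r$ translates which cover $H$, so it has measure at least $1/r$. But the measures of an $m$-inconsistent sequence of sets have sum at most $m-1$, a contradiction.
\end{proof}

\begin{remark}\label{rationals}
The field $\mathbb{Q}$ also satisfies $(\star_\Gamma)$. It defines $\mathbb{N}$ \cite{Rob}, so it is bi-interpretable with arithmetic, and there is a $\emptyset$-definable global type of an integer $\nu$ larger than all integers of the monster model \cite{Gai}. Enumerate a $k_0$-definable subgroup $H$ definably over $k_0$, as $h_0,h_1,\dots$, with repetitions allowed. Let $\mu(Y)$ be the standard part of the proportion of coded sequences $(n_i)_{i<\nu}$, with $n_i<\nu$, such that $\prod_ih_i^{n_i}\in Y$. The measure $\mu$ is $k_0$-invariant, so it vanishes on sets which divide over $k_0$. Translating $Y$ by some $h_j$ changes the proportion by at most $1/\nu$, so $\mu$ is also $H$-invariant. Hence $H$ has no dividing cover. Since definably closed sets are models in arithmetic, Theorem \ref{introMain} shows that all sets of imaginaries are extension bases in the theory of $\mathbb{Q}((t^\Gamma))$.
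\end{remark}

\section{Extension bases in ordered Abelian groups}\label{sectOAG}

\subsection{Relative quantifier elimination}
We recall the framework of Cluckers and Halupczok \cite{CH}. Let $\Gamma$ be an ordered Abelian group and $m\geqslant2$. For $y\notin m\Gamma$, let $\mathfrak{s}_m(y)$ be the largest convex subgroup $\Delta$ such that $y\notin\Delta+m\Gamma$. For $y\in m\Gamma$, let $\mathfrak{s}_m(y)=0$. For a prime $p$, let $\mathcal{S}_p$ be the set of values of $\mathfrak{s}_p$. It contains the values of every $\mathfrak{s}_{p^r}$, and $\mathfrak{s}_m$ is the maximum of the $\mathfrak{s}_{p^r}$ for $p^r$ exactly dividing $m$. Let $\mathfrak{t}_p(y)$ be the union of $0$ and of the members of $\mathcal{S}_p$ which do not contain $y$, and let $\mathcal{T}_p$ be the set of values of $\mathfrak{t}_p$.

The \emph{auxiliary sorts} are the $\mathcal{S}_p$, the $\mathcal{T}_p$, and sorts $\mathcal{T}_p^+$ whose elements also name uniformly definable convex subgroups. The \emph{auxiliary structure} consists of these sorts, the total preorder of inclusion, and countably many unary predicates whose meaning plays no role here. For $\Delta$ in an auxiliary sort, the group $\Delta^{[m]}=\bigcap_{\Delta'\supsetneq\Delta}(\Delta'+m\Gamma)$, where $\Delta'$ ranges over convex subgroups, is uniformly definable. If $\Gamma/\Delta$ is discrete, $1_\Delta$ denotes a lift of its least positive element.

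The following is the one-variable case of the elimination of main sort quantifiers in the language $L_{\mathrm{syn}}$ of \cite{CH}.

\begin{fact}[\cite{CH}, Theorem 1.13]\label{qe}
Every formula with parameters in one variable $x\in\Gamma$ is equivalent to a Boolean combination of formulas of the following forms, where $n,n_i\in\mathbb{Z}$ and $a,a_i\in\Gamma$.
\begin{enumerate}
\item $nx-a>0$, or $nx-a\in m\Gamma$ with $m\geqslant0$.
\item $\psi(f_1(n_1x-a_1),\dots,f_l(n_lx-a_l))$, where $\psi$ is a formula with parameters of the auxiliary structure, and each $f_i$ is some $\mathfrak{s}_{p^r}$ or $\mathfrak{t}_p$.
\item $Q(nx-a)$, where $Q(y)$ says that $y\in Q_\Delta$ for some convex subgroup $\Delta$, and the family $Q_\Delta$ is one of:
\begin{enumerate}
\item[(i)] $j1_\Delta+\Delta$, for $\Gamma/\Delta$ discrete, with $j\neq0$ fixed;
\item[(ii)] $j1_\Delta+\Delta+m\Gamma$, for $\Gamma/\Delta$ discrete, with $0<j<m$ fixed;
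\item[(iii)] $(\Delta^{[p^s]}+p^r\Gamma)\setminus(\Delta+p^r\Gamma)$, for $\Delta\in\mathcal{S}_p$, with $s\geqslant r\geqslant1$ fixed.
\end{enumerate}
\end{enumerate}
\end{fact}

We set $Q_\Delta=\emptyset$ for all other $\Delta$. Each map $f$ among the $\mathfrak{s}_m$ and $\mathfrak{t}_p$ satisfies $f(-y)=f(y)$ and $f(y+z)\subset f(y)\cup f(z)$. To a predicate $Q$ we attach $f_Q=\mathfrak{t}_2$, $\mathfrak{s}_m$ or $\mathfrak{s}_{p^r}$, in cases (i), (ii) or (iii) respectively.

\begin{lemma}\label{leading}
Let $f=f_Q$. Then $Q(y)$ holds if and only if $y\in Q_{f(y)}$. Moreover, if $f(y-z)\subsetneq f(y)$, then $Q(y)$ is equivalent to $Q(z)$.
\end{lemma}

\begin{proof}
Suppose that $y\in Q_\Delta$. In case (i), $\Delta=\mathfrak{s}_2(1_\Delta)$ belongs to $\mathcal{S}_2$, and it is the largest convex subgroup not containing $y$. So $f(y)=\Delta$. If $f(y-z)\subsetneq\Delta$, then $y-z\in\Delta$, so $z\in Q_\Delta$. In cases (ii) and (iii), with $m=p^r$ in the latter, $y$ lies outside $\Delta+m\Gamma$ but inside $\Delta'+m\Gamma$ for every convex $\Delta'\supsetneq\Delta$. So $f(y)=\Delta$ again. If $f(y-z)\subsetneq\Delta$, then $y-z\in\Delta+m\Gamma$, so $z\in Q_\Delta$. Finally, the hypothesis $f(y-z)\subsetneq f(y)$ is symmetric in $y$ and $z$, since it implies $f(y)=f(z)$.
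\end{proof}

We also need a classical property of coloured orders.

\begin{lemma}\label{orders}
Let $C$ be a total preorder with finitely many unary predicates, and $\phi(\xi_1,\dots,\xi_l;\bar\eta)$ a formula. Fix for each $\xi_i$ a cut of $C$. The tuples whose $i$th coordinate lies strictly in the $i$th cut, in an elementary extension of $C$, have only finitely many $\phi$-types over $C$.
\end{lemma}

\begin{proof}
A finite set $E\subset C$ splits the extension into the classes of the points of $E$ and the open intervals between them. The $i$th coordinate lies in an open interval which depends only on $i$. Let $r$ be the quantifier rank of $\phi$. By the Ehrenfeucht-Fra\"iss\'e argument for ordered sums, the $\phi$-type of the tuple over $E$ is determined by the rank $r$ theories of these (at most $l$) intervals, with the coordinates named. So the number of $\phi$-types over $E$ has a finite bound independent of $E$. The same bound holds over $C$.
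\end{proof}

\subsection{Non-forking completions}

\begin{theorem}\label{oag}
Let $\Gamma$ be an ordered Abelian group which is $\emptyset$-definable in $\M$. Suppose that every definable subset of $\Gamma$ is definable in the pure ordered group. Then every $A$-filter on $\Gamma$ is contained in a global type which does not fork over $A$.
\end{theorem}

\begin{proof}
We may assume that the filter $\pi$ is maximal. By Lemma \ref{bounded}, it is enough to show that it has at most $2^{\aleph_0}$ completions.

Call a convex subgroup \emph{old} if it is named by an element of an auxiliary sort of $\Gamma(\M)$. Fix $m$, $m'$, and a map $f$ among the $\mathfrak{s}_l$ and $\mathfrak{t}_p$. As $\Delta$ ranges over old subgroups, each of
$$\Delta+m\Gamma,\qquad\Delta^{[m']}+m\Gamma,\qquad\{y\mid f(y)\subset\Delta\},\qquad\{y\mid f(y)\subsetneq\Delta\}\ \ (\Delta\neq0)$$
ranges over an invariant chain of definable subgroups. The cosets of the groups in a chain form a laminar family, and so do their preimages under $x\mapsto nx$. For fixed $n$, the sets defined by $nx>a$ form a chain. By Lemma \ref{laminar}, $\pi$ therefore decides all formulas of the form \ref{qe}(1). For old $\Delta$, it also decides the conditions $f(nx-a)\subset\Delta$, $f(nx-a)\subsetneq\Delta$ and $nx-a\in Q_\Delta$.

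Let $x$ realize $\pi$ in an elementary extension of $\M$. For each $f$ and $n$, let $I_{f,n}$ be the set of $a\in\Gamma(\M)$ for which $f(nx-a)$ is not old. This set depends only on $\pi$, and so does $f(nx-a)$ when $a\notin I_{f,n}$. Let $a,a'\in I_{f,n}$. If $f(nx-a)$ and $f(nx-a')$ were different, the larger one would equal $f(a-a')$, which is old. So they have a common value $\beta_{f,n}$, and $f(a-a')\subsetneq\beta_{f,n}$. The cut of $\beta_{f,n}$ among old subgroups depends only on $\pi$.

It follows that the formulas \ref{qe}(2) satisfied by $x$ are determined by the type of the countable tuple $(\beta_{f,n})$ over the auxiliary structure of $\Gamma(\M)$. A formula of that structure involves finitely many sorts and predicates, so Lemma \ref{orders} leaves at most $2^{\aleph_0}$ possibilities for this type.

Finally, consider $Q(nx-a)$ and $f=f_Q$, and apply Lemma \ref{leading}. If $a\notin I_{f,n}$, the truth value of $Q(nx-a)$ is determined by $\pi$. It is the same for all $a\in I_{f,n}$, since $f(a-a')\subsetneq\beta_{f,n}$. So the formulas \ref{qe}(3) contribute countably many binary choices. By Fact \ref{qe}, $\pi$ has at most $2^{\aleph_0}$ completions.
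\end{proof}

\begin{proof}[Proof of Theorem \ref{introOAG}]
For $c\in\Gamma$ and any $A\subset\Gamma^{eq}$, the type $\tp(c/A)$ generates an $A$-filter. So $c\ind_AA$ by Theorem \ref{oag}. Left transitivity extends this to finite tuples. The last assertion follows from \cite{GS} and (\cite{CK}, Theorem 1.2).
\end{proof}

\section{A field without strongly f-generic types}\label{sectExample}

The goal of this section is the following statement.

\begin{proposition}\label{example}
There is a countable field $k$ of characteristic zero such that every subset of $k^{eq}$ is an extension base, and both $(k,+)$ and $k^*$ have dividing covers over $\emptyset$.
\end{proposition}

We build $k$ over the generic partial order. Its canonical amalgamation will provide the extension bases. The dividing covers come from a configuration close in spirit to the proof in \cite{KS} that its automorphism group is not amenable. Coding structures in fields by adjoining roots or points of curves is an old technique, see \cite{FK} and \cite{MPSS}.

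\subsection{The generic partial order}
Let $P$ be the Fra\"iss\'e limit of the finite partial orders, and $G=\Aut(P)$. For finite $E\subset P$, let $G_{(E)}$ be its pointwise stabilizer. For finite $U,V\subset P$, say that $U$ is \emph{free from $V$ over $E$} if, whenever $u\in U$ and $w\in V$ are comparable or equal, some element of $E$ lies weakly between them. The usual amalgam of partial orders and the homogeneity of $P$ give two properties.
\begin{itemize}
\item[(P1)] There is $g\in G_{(E)}$ such that $gU$ is free from $V$ over $E$. In particular, $G_{(E)}$ moves every point outside $E$.
\item[(P2)] If $g\in G_{(E)}$, and both $U$ and $gU$ are free from $V$ over $E$, then some element of $G_{(E\cup V)}$ agrees with $g$ on $U$.
\end{itemize}
A finite set $E$ \emph{supports} an element $x$ of a $G$-set if $G_{(E)}$ fixes $x$.

\begin{lemma}\label{support}
An element $x$ which has a finite support has a least one, denoted $s(x)$.
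\end{lemma}

\begin{proof}
Let $E$ be a minimal support and $E'$ any support. Suppose that $a\in E\setminus E'$, and let $E_0=E\setminus\{a\}$. The map $ga\mapsto gx$ is well defined on the orbit $O$ of $a$ under $G_{(E_0)}$. Its fibres form a $G_{(E_0)}$-invariant equivalence relation on $O$. This relation is not equality, because $G_{(E_0\cup E')}$ moves $a$ and fixes $x$. By homogeneity, it contains either all comparable pairs or all incomparable pairs of $O$.

Let $a',a''\in O$. By (P1), some point of $O$ is incomparable with both. Some point of $O$ is also above both: one can add to $E_0\cup\{a',a''\}$ a point above $a'$ and $a''$ which compares to $E_0$ as $a$ does. So the relation has a single class. Then $E_0$ supports $x$, a contradiction.
\end{proof}

\subsection{Algebraic technicalities}
Fix a set $\Sigma$ of eight rational numbers which is preserved by no non-trivial M\"obius transformation; a sufficiently general set will do. For $\bar c=(c_0,\dots,c_3)$ in a field of characteristic zero, let
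$$f_{\bar c}(X)=(X^4+c_3X^3+c_2X^2+c_1X+c_0)\prod_{\sigma\in\Sigma}(X-\sigma).$$
When $f_{\bar c}$ is separable, the curve $C_{\bar c}\colon Y^2=f_{\bar c}(X)$ has genus $5$. Call $\bar c$ \emph{generic} if $c_0$ is transcendental over $\mathbb{Q}(c_1,c_2,c_3)$. In that case the quartic factor has four distinct roots, all transcendental over $\mathbb{Q}$, so $f_{\bar c}$ is separable.

\begin{lemma}\label{rigid}
Suppose that $\bar c$ is generic, $f_{\bar d}$ is separable, and $C_{\bar c}$, $C_{\bar d}$ are birational over an algebraically closed field. Then $\bar c=\bar d$.
\end{lemma}

\begin{proof}
The curves are hyperelliptic, so some M\"obius transformation $\mu$ sends the roots of $f_{\bar c}$ onto those of $f_{\bar d}$. It sends at least four points of $\Sigma$ into $\Sigma$, so it is defined over $\mathbb{Q}$. It therefore sends the four transcendental roots of $f_{\bar c}$ outside $\Sigma$. Hence $\mu(\Sigma)=\Sigma$ and $\mu$ is the identity.
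\end{proof}

\subsection{Construction of the field}
We define countable fields $F_0\subset F_1\subset\cdots$ with compatible actions of $G$, in which every element has a finite support. We also define $G$-invariant sets $S_m\subset F_m^4$ of generic tuples, codes $t_Y$ for finite sets $Y$, and a map $o\colon F_m\to\mathbb{N}$ whose fibres are the $G$-orbits. The map $o$ is extended at each stage, using a new infinite block of a fixed partition of $\mathbb{N}$.

Let $F_0=\mathbb{Q}(P)$, with the points of $P$ as indeterminates, and $S_0=\emptyset$. Given $F_m$, let $R_m$ be the $G$-invariant set of all triples in $F_m^3$ of the following forms:
\begin{gather*}
(0,a,b)\text{ with }a\leqslant b\text{ in }P,\qquad(1,a,x)\text{ with }a\in s(x),\qquad(2,o(x),x),\\
(3,y,t_Y)\text{ with }y\in Y,\qquad(4,|Y|,t_Y).
\end{gather*}
Let $F'_m$ be obtained from $F_m$ by adjoining independent indeterminates: one called $t_Y$ for each finite $Y\subset F_m$ which has no code yet, and one called $z_{m,\bar a}$ for each $\bar a\in R_m$. Let $S_{m+1}$ be $S_m$ together with all the tuples $(z_{m,\bar a},\bar a)$. Let $F_{m+1}$ be the free compositum over $F'_m$ of the function fields of the geometrically integral curves $wY^2=f_{\bar c}(X)$, for $\bar c\in S_{m+1}$ and $0\neq w\in F'_m$. The group $G$ acts on $F_{m+1}$ by permuting the new generators according to their indices.

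Let $k$, $S$ and $R$ be the unions of the $F_m$, $S_m$ and $R_m$.

\begin{lemma}\label{definable}
The sets $S$ and $R$ are $\emptyset$-definable in the pure field $k$.
\end{lemma}

\begin{proof}
As $R$ is a projection of $S$, it suffices to show that $\bar d\in S$ if and only if $f_{\bar d}$ is separable and
$$k\models\forall w\neq0\ \exists x\ \exists y\neq0\ \ wy^2=f_{\bar d}(x).$$
Tuples of $S$ satisfy this by construction. Let $\bar d\in F_m^4\setminus S$ with $f_{\bar d}$ separable, and let $w$ be one of the indeterminates adjoined to $F_m$. Let $C'$ be the curve $wY^2=f_{\bar d}(X)$.

The field $k$ is obtained from $F_m(w)$ by a transfinite sequence of extensions $L\subset L(C)$, where $C$ is a line or a twist of some $C_{\bar c}$ with $\bar c\in S$. As $L$ is algebraically closed in $L(C)$, a point of $C'$ in $L(C)$ but not in $L$ gives a dominant rational map $C\to C'$. By the Riemann-Hurwitz formula, $C$ then has genus $5$ and the map is birational. This contradicts Lemma \ref{rigid}. So every point $(x,y)$ of $C'$ in $k$ lies in $F_m(w)$.

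Then $(x,y\sqrt w)$ is a point of $C_{\bar d}$ over the rational function field $F_m(\sqrt w)$, so it is constant. As $y\in F_m(w)$ and $y\sqrt{w}\in F_m$, we get $y=0$.
\end{proof}

Thus $k$ defines, without parameters, the order $P$, the relation $a\in s(x)$, the set $\mathbb{N}$, the map $o$, and the codes of finite sets together with membership and cardinality. In particular, cardinality is a definable function on any definable family of finite subsets of $k$.

Iterated Kuratowski pairs give $\emptyset$-definable injections $k^n\to k$, so $o$ and $s$ extend definably to tuples. They also extend definably to each imaginary sort, by the formulas
$$o(e)=\min_{c\in e}o(c),\qquad s(e)=\bigcap_{c\in e}s(c),$$
where $c$ ranges over the representatives of $e$. The fibres of $o$ are still the $G$-orbits. The second formula does give the least support: if $a$ is outside the least support of $e$, then (P1) provides a representative of $e$ whose support avoids $a$.

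\begin{lemma}\label{existence}
In the theory of $k$, every set of imaginaries is an extension base.
\end{lemma}

\begin{proof}
Let $(X_e)_e$ be a $\emptyset$-definable family of non-empty subsets of $k^n$, indexed by imaginaries. We first work in $k$ itself, uniformly in $e$. The stabilizer $G_e$ preserves $s(e)$, so it contains $G_{(s(e))}$ with finite index.

Call $u\in k$ \emph{rigid} if $G_u=G_{(s(u))}$. This is a definable condition: it says that $o(a,u)\neq o(a',u)$ for all distinct $a,a'\in s(u)$. Every finite subset of $P$ is the support of a rigid element, namely the code of an enumeration of it.

Consider the pairs $(x,u)$ with $x\in X_e$, $u$ rigid and $s(u)=s(e)$. Let $W_e$ be the set of those for which $o(x,u,e)$ is least. It is a single $G_e$-orbit. Its projection $U_e$ on the second coordinate is therefore finite and non-empty. For $u\in U_e$, the fibre $W_{e,u}\subset X_e$ is a single $G_{(s(e))}$-orbit.

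Let $d$ be a real tuple and $u\in U_e$. By (P1), there are elements $x\in W_{e,u}$ such that $s(x)$ is free from $s(d)$ over $s(e)$. By (P2), they all have the same type over $d$. For a formula $\phi(x,d)$, let $N_\phi(e,d)$ be the number of $u\in U_e$ for which these elements satisfy $\phi(x,d)$. The function $N_\phi$ is $\emptyset$-definable. Enlarging $d$ does not change its value. So $N_\phi(e,d)$ depends only on $e$ and on the set defined by $\phi(x,d)$, it is finitely additive in that set, and it takes the value $|U_e|$ on $X_e$.

These properties are first-order, so they hold in the monster model. There, the standard part of $N_\phi(e,d)/|U_e|$ defines an $e$-invariant finitely additive probability measure which concentrates on $X_e$. If $e\in\dcl(A)$, every set which divides over $A$ has measure zero, so $X_e$ does not fork over $A$. Every non-empty $A$-definable subset of $k^n$ is of this form.
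\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
It remains to find the dividing covers. For $a\in P$ and $x\in k$, let $h_x(a)$ be the number of $p\in s(x)$ with $p\leqslant a$. If $a<b$ and $b\in s(x)$, then $h_x(a)<h_x(b)$. For incomparable $a,b\in P$, consider the definable sets
$$Z(a)=\{x\mid a\notin s(x)\},\qquad Y(a,b)=\{x\mid a,b\in s(x)\text{ and }h_x(a)\geqslant h_x(b)\}.$$
Clearly $k=Z(a)\cup Z(b)\cup Y(a,b)\cup Y(b,a)$, and $0$ is in neither of the last two sets.

Choose points $(a_i,b_i)_{i<\omega}$ of $P$ whose only strict comparabilities are $a_i<b_j$ for $i\neq j$. The sets $Y(a_i,b_i)$ are $G$-conjugates of $Y(a,b)$. They are pairwise disjoint, since a point $x$ in two of them would give
$$h_x(a_i)<h_x(b_j)\leqslant h_x(a_j)<h_x(b_i)\leqslant h_x(a_i).$$
So $Y(a,b)$ divides over $\emptyset$, and so does $Y(b,a)$.

The set $Z(a)$ is a subfield which contains $P\setminus\{a\}$ but not $a$. Let $(c_i)_{i<\omega}$ be distinct points of $P$ incomparable with $a$; they are conjugate over $a$. The additive cosets $c_ia+Z(a)$ are pairwise disjoint, and so are the multiplicative cosets $(a+c_i)Z(a)^*$, because otherwise $a\in Z(a)$. So $Z(a)$ is an additive translate, and $Z(a)^*$ a multiplicative translate, of a set which divides over $\emptyset$. The same holds for $b$.
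\end{proof}

\section{Main results}\label{sectMain}

We now let $\M$ be a valued field of kind (a), (b) or (c). We treat torsors first, then single field elements, then arbitrary tuples.

\begin{lemma}\label{torsors}
Assume $(\star_\Gamma)$, and let $A$ be a residual extension base. Let $(z_i)_{i<\omega}$ be a sequence such that each $z_i$ lies either in an $Az_{<i}$-definable torsor under $(k,+)$, or in $T_\delta$ for some $\delta\in\dcl(Az_{<i})$. Then $(z_i)_i\ind_AA$.
\end{lemma}

\begin{proof}
Let $N$ be a model containing $A$ and the $z_i$, and let $k_0=k(N)$. By Remark \ref{residual}, $k_0\ind_AA$. By left transitivity, it suffices to prove $z\ind_BB$ for $z=z_i$ and $B=Ak_0z_{<i}$. Let $Z$ be the given torsor containing $z$, with its action written multiplicatively. Suppose that some $B$-definable set $X\subset Z$ contains $z$ and forks over $B$.

The set $S=\{g\mid gz\in X\}$ is $N$-definable, hence $k_0$-definable in the pure field. So is its stabilizer $H=\{h\mid hS=S\}$. We have
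$$Hz=\big\{w\in Z\ \big|\ \{g\mid gw\in X\}=S\big\},$$
so $Hz$ is $B$-definable. It is contained in $X$, because $1\in S$. Hence $Hz\subset X_1\cup\dots\cup X_r$ for some sets $X_j$ which divide over $B$.

By Fact \ref{basic}(3), each $X_j$ divides over $Bw_j$ for some $w_j\equiv_Bz$. As $Hz$ is $B$-definable, $w_j=h_jz$ with $h_j\in H$. By Fact \ref{basic}(4), the set $Y_j=\{h\in H\mid hw_j\in X_j\}$ divides over $B$, hence over $k_0$ in the pure field. If $h\in H$ and $hz\in X_j$, then $hh_j^{-1}\in Y_j$. So $H=\bigcup_jh_jY_j$ is a dividing cover over $k_0$.

We check that it is $\Gamma$-admissible. Suppose that $Z=T_\delta$ and $n\Gamma=\Gamma$. The elements of $T_\delta$ which are $n$th powers in $\RV$ form a $\delta$-definable coset $C_n$ of $(k^*)^n$. As $N$ is a model, $z\in uC_n$ for some $u\in k_0^*$. So the coset $z(k^*)^n$ is $B$-definable. It contains $w_j$, which gives $h_j\in(k^*)^n$. This contradicts $(\star_\Gamma)$, by Lemma \ref{cover}.
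\end{proof}

\begin{proposition}\label{oneVariable}
Assume $(\star_\Gamma)$, and let $A=\acl(A)$ be a residual extension base. Then $c\ind_AA$ for every $c\in K$.
\end{proposition}

\begin{proof}
We may assume that $c\notin A$. Let $\Omega$ be the set of realizations of $\tp(c/A)$, and $\Lambda=\{\val(x-y)\mid x\neq y\in\Omega\}$. Let $M\supset A$ be an $|A|^+$-saturated model. We will replace $c$ by $A$-conjugates until $c\ind_AM$.

\emph{Step 1.} We find $\gamma\in\Gamma$ and an imaginary $d$ such that $d\ind_AM$, $(Ad)_k=A_k$, and both $\gamma$ and $B_{\geqslant\gamma}(c)$ are definable over $Ad$.

\emph{First case: $\Lambda$ has a least element $\gamma$.} Then $\gamma$ and the ball $B_{\geqslant\gamma}(c)\supset\Omega$ are $A$-invariant, so they belong to $A$, and we take $d$ to be empty. Note that $B_{>\gamma}(c)\notin A$, since otherwise this ball would contain $\Omega$.

\emph{Second case: $\Lambda$ has no least element.} Fix $b\in\Omega(M)$. Let $\pi$ be the filter on $\Gamma$ generated by the intervals $]-\infty,\delta[$ for $\delta\in\Lambda$, and by the sets
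$$V_X(b)=\{\val(x-b)\mid x\in X,\ x\neq b\}$$
for $A$-definable $X\ni c$. It is proper: for $\delta\in\Lambda$ there are $x,y\in\Omega$ with $\val(x-y)<\delta$, and then $\val(x-b)$ or $\val(y-b)$ is less than $\delta$. If $b'\in\Omega\setminus\{b\}$, then $V_X(b)$ and $V_X(b')$ agree below $\val(b-b')\in\Lambda$. So $\pi$ does not depend on $b$, and it is $\Aut(\M/A)$-invariant.

By Theorem \ref{oag}, $\pi$ is contained in a global type which does not fork over $A$. Let $\gamma$ realize the restriction of this type to $M$. By compactness, we may conjugate $c$ over $A$ so that $\val(c-b)=\gamma$. Thus $\gamma\in\Lambda$. As $\gamma$ is smaller than every element of $\Lambda\cap M$, we have $\gamma\notin\Gamma(M)$. Let $d=(\gamma,B_{>\gamma}(b))$. The ball $B_{\geqslant\gamma}(c)=B_{\geqslant\gamma}(b)$ is definable over $d$.

Suppose that $d$ lies in an $M$-definable set $Y$ which divides over $A$. By Fact \ref{basic}(3) and saturation, $Y$ divides over $Ab'$ for some $b'\in\Omega(M)$. Then the $M$-definable set $\{\xi\in\Gamma\mid(\xi,B_{>\xi}(b'))\in Y\}$ divides over $A$. It contains $\gamma$, because $\val(b-b')>\gamma$. This contradicts $\gamma\ind_AM$. So $d\ind_AM$, by Fact \ref{basic}(2).

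Finally, $(Ad)_k\subset\dcl(M\gamma)\cap k^{eq}\subset M$ by Lemma \ref{trace}(3). As $d\ind_AM$, we get $(Ad)_k\subset\acl(A)=A$. This completes Step 1.

\emph{Step 2.} Let $D_n=B_{>\gamma+n\epsilon}(c)$, and choose $r_n\in T_{\gamma+n\epsilon}$. The closed ball $B_{\geqslant\gamma+n\epsilon}(c)$ is either $B_{\geqslant\gamma}(c)$ or $D_{n-1}$. So $D_n$ lies in a $(k,+)$-torsor definable over $AdD_{<n}r_n$. Since $Ad$ is a residual extension base, Lemma \ref{torsors} applies over $Ad$ to the sequence $r_0,D_0,r_1,D_1,\dots$. By extension, we may conjugate $c$ over $Ad$ so that $(D_n)_n\ind_{Ad}M$. By left transitivity, $(D_n)_n\ind_AM$.

\emph{Step 3.} We claim that $\gamma$ is the maximum of the $\val(c-m)$ for $m\in K(M)$. In the first case, $B_{\geqslant\gamma}(c)$ has a point in $M$. On the other hand $D_0\notin\acl(A)$ and $D_0\ind_AM$, so $D_0\notin M$, and $D_0$ has no point in $M$. In the second case, conjugation over $d$ preserves the equality $\val(c-b)=\gamma$. If we had $\val(c-m)>\gamma$, then $\gamma=\val(b-m)$ would lie in $\Gamma(M)$. This proves the claim.

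Now let $X$ be an $M$-definable set containing $c$. By Lemma \ref{unary}, $D_n\subset X$ for some $n$. If $X$ divided over $A$, then so would the $M$-definable set of all open balls contained in $X$, contradicting $D_n\ind_AM$. So $c\ind_AM$, by Fact \ref{basic}(2).
\end{proof}

\begin{theorem}\label{sufficient}
Assume $(\star_\Gamma)$. Then every residual extension base is an extension base.
\end{theorem}

\begin{proof}
Let $A$ be a residual extension base, and $c_1,\dots,c_n\in K$. Choose a model $N$ containing $A$ and the $c_i$. By Remark \ref{residual}, $k(N)\ind_AA$. Let $B_i=\acl(Ak(N)c_{<i})$. By Lemma \ref{trace}(2), $(B_i)_k=k(N)^{eq}$. This is a model, so $B_i$ is a residual extension base, and $c_i\ind_{B_i}B_i$ by Proposition \ref{oneVariable}. Fact \ref{basic}(1) now gives $k(N)c_1\dots c_n\ind_AA$.
\end{proof}

For the converse, we realize translations of the residue field by automorphisms of a Hahn field.

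\begin{proposition}\label{necessary}
Let $k$ be a field of characteristic zero, and $\Gamma\neq0$. Suppose that a $C$-definable subgroup $H$ of $(k,+)$ or $k^*$ has a $\Gamma$-admissible dividing cover over $C$. Then, in the theory of $k((t^\Gamma))$, there is an imaginary $e$ such that $Ce$ is not an extension base, where $C$ is viewed in the residue field. Moreover:
\begin{itemize}
\item If $C$ is a model of the theory of $k$, then $Ce$ is a residual extension base.
\item If $H=k^*$ and $\Gamma\equiv\mathbb{Z}$, then we can take $e\in\dcl(\emptyset)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $H=\bigcup_ih_iY_i$ be the cover. Let $k_1\equiv k$ contain $C$ and the parameters of the cover, and be $(|C|+\aleph_0)^+$-saturated and strongly $(|C|+\aleph_0)^+$-homogeneous. Let $\Gamma_1\equiv\Gamma$ be $\aleph_1$-saturated, and $K_1=k_1((t^{\Gamma_1}))$.

Choose $\gamma>0$ in $\Gamma_1$ which is divisible by no prime $p$ such that $p\Gamma\neq\Gamma$. This is possible by saturation: if $\gamma_j\notin p_j\Gamma$ for finitely many distinct primes $p_j$, then $\sum_j(\prod_{l\neq j}p_l)\gamma_j$ lies in none of the $p_j\Gamma$. If $\Gamma\equiv\mathbb{Z}$, take the least positive element.

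We define a point $z$ of a torsor and, for each $h$ among the $h_i$, an automorphism $\tau_h$ of the valued field $K_1$. It will fix the residue field and translate the torsor by $h$.

\emph{Multiplicative case.} Let $z=\rv(t^\gamma)\in T_\gamma$. By the choice of $\gamma$, the pure subgroup of $\Gamma_1$ generated by $\gamma$ is the union of the $\mathbb{Z}\gamma/n$ with $n\Gamma=\Gamma$. For each such $n$, the element $h$ has a finite non-empty set of $n$th roots in $k_1$, so these roots can be chosen compatibly. This gives a homomorphism from that pure subgroup to $k_1^*$ which sends $\gamma$ to $h$. An $\aleph_1$-saturated Abelian group is pure-injective (see \cite{Cherlin}), so this map extends to a homomorphism $\chi\colon\Gamma_1\to k_1^*$. Set
$$\tau_h\Big(\sum_\delta a_\delta t^\delta\Big)=\sum_\delta a_\delta\chi(\delta)t^\delta.$$

\emph{Additive case.} Let $z=B_{>2\gamma}(t^\gamma)$, in the torsor of open balls of radius $2\gamma$ inside $B_{\geqslant2\gamma}(t^\gamma)$, where $u\cdot z=B_{>2\gamma}(t^\gamma+ut^{2\gamma})$. As $(k_1,+)$ is divisible, there is an additive map $\ell\colon\Gamma_1\to k_1$ with $\ell(\gamma)=h$. Using the binomial series, set
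$$\tau_h\Big(\sum_\delta a_\delta t^\delta\Big)=\sum_\delta a_\delta t^\delta(1+t^\gamma)^{\ell(\delta)}.$$
The sum is well defined by Neumann's lemma, and $\tau_h$ is a ring homomorphism which preserves leading terms. Its image is a maximal valued field of which $K_1$ is an immediate extension, so $\tau_h$ is surjective. It sends $t^\gamma+ut^{2\gamma}$ to $t^\gamma+(u+h)t^{2\gamma}$ plus terms of higher value, as required.

In both cases, let $e$ be the code of the set $Hz$. Automorphisms of $k_1$ over $C$ act on $K_1$ coefficientwise, and they fix $z$ and $e$. So each $Y_iz$ divides over $Ce$. The automorphism $\tau_{h_i}$ fixes $Ce$ and sends $Y_iz$ to $h_iY_iz$, so the latter set also divides over $Ce$. Hence the non-empty $e$-definable set $Hz$ forks over $Ce$, and $Ce$ is not an extension base.

If $C=k_0$ is a model, then $Ce$ is contained in the elementary substructure $k_0((t^{\Gamma_1}))$ of $K_1$. So $(Ce)_k=k_0^{eq}$ by Lemma \ref{trace}(2). If $H=k^*$ and $\Gamma\equiv\mathbb{Z}$, then $Hz=T_\gamma$ is $\emptyset$-definable.
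\end{proof}

\begin{proof}[Proof of Theorem \ref{introMain}]
In cases (a), (b) and (c), item (2) implies item (1) by Theorem \ref{sufficient} and Remark \ref{residual}. In case (a) we have $K\equiv k((t^\Gamma))$. So if (2) fails, then Lemma \ref{cover} and Proposition \ref{necessary} give a residual extension base which is not an extension base, and (1) fails.

For the ``in particular'' clause, Fact \ref{facts}(3) shows that, for $C\subset k^{eq}$, the set $C_k$ is the definable closure of $C$ in the pure field. So if all subsets of $K^{eq}$ are extension bases, then so are all subsets of $k^{eq}$. Item (1) then holds trivially, and it implies (2). The converse is immediate from (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{introEx}]
Let $k$ be the field of Proposition \ref{example}. We have $k^*_\mathbb{Z}=k^*$, so the dividing cover of $k^*$ over $\emptyset$ is $\mathbb{Z}$-admissible. By Proposition \ref{necessary}, $\emptyset$ is not an extension base in $k((t))$. The dividing cover of $(k,+)$ is $\Gamma$-admissible for every non-trivial $\Gamma$, so the theory of $k((t^\Gamma))$ has a parameter set which is not an extension base. Since all subsets of $k^{eq}$ are extension bases, $(\star_\Gamma)$ fails by Theorem \ref{introMain}.
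\end{proof}

\end{document}
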